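\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quotient equations: the boundary cone condition]
{On the $L^\infty$ estimate for complex quotient equations under the boundary cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex $(k,l)$-quotient equations when the cone condition is only a non-strict inequality. We derive the $L^\infty$ estimate directly on Hermitian surfaces, and on K\"ahler manifolds if $l=1$ or the coefficient is constant. In each of the remaining cases we show that it fails, even for smooth data.
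\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected Hermitian manifold of complex dimension $n\geq2$, and let $1\leq l<k\leq n$. We write $\ddc=\sqrt{-1}\p\bar\p$ and $\chi_u=\chi+\ddc u$, and denote by $\Gamma^k_\omega$ the set of real $(1,1)$ forms whose eigenvalues lie in the G\r{a}rding cone $\Gamma_k$. Given a smooth $\chi\in\Gamma^k_\omega$ and a smooth function $\psi>0$, the \emph{complex $(k,l)$-quotient equation} is
\begin{equation}\label{equation}
\chi_u^k\wedge\omega^{n-k}=\psi\,\chi_u^l\wedge\omega^{n-l},\qquad\text{with }\chi_u\in\Gamma^k_\omega .
\end{equation}
The case $(k,l)=(n,n-1)$ is the $J$-equation. We call $u$ admissible if $\chi_u\in\Gamma^k_\omega$, and we set
\begin{align*}
P(\beta)&=\beta^k\wedge\omega^{n-k}-\psi\,\beta^l\wedge\omega^{n-l},\\
S(\beta)&=k\beta^{k-1}\wedge\omega^{n-k}-l\psi\,\beta^{l-1}\wedge\omega^{n-l}.
\end{align*}
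After $\chi$ is replaced by some $\chi_v$, the \emph{cone condition} of \cite{SW,FLM} reads $S(\chi)>0$. The \emph{boundary cone condition} is
\begin{equation}\label{cone}
S(\chi)\geq0 .
\end{equation}

Sun \cite{Sun} derived the $L^\infty$ estimate from the cone condition on K\"ahler manifolds, and on Hermitian manifolds when $k=n$. The general Hermitian case is due to Sun \cite{Sun2} and Sz\'ekelyhidi \cite{Sz}. These bounds depend on a positive lower bound for $S(\chi)$.

Under \eqref{cone} alone, the known estimates concern K\"ahler manifolds. For the $J$-equation with constant $\psi$, a uniform bound was obtained on surfaces by Fang, Lai, Song and Weinkove \cite{FLSW}, and in higher dimensions by Fu and Zhang \cite{FZ}, using a barrier of Liu \cite{Liu}. The estimates in \cite{SS,Sun3,FMW} cover more equations, but need an additional big class or a singular barrier. Most recently Fu, Li, Zhang and Zhang \cite{FLZZ} treated a large family of constant coefficient equations in semistable classes. Their estimate is relative to an envelope, and its constant depends on a singular barrier.

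It is natural to ask whether the strict inequality can simply be dropped from the theorems of \cite{Sun,Sun2,Sz}. We answer this question for all $n$, $k$ and $l$.

\begin{theorem}\label{main}
Let $\chi\in\Gamma^k_\omega$ satisfy \eqref{cone}, and let $\|\chi\|_{C^2}+\|\psi\|_{C^2}+\sup\psi^{-1}\leq\Lambda$. Assume one of the following:
\begin{enumerate}
\item $\omega$ is K\"ahler, $\chi$ is closed and $\psi$ is constant;
\item $\omega$ is K\"ahler, $\chi$ is closed and $l=1$;
\item $n=2$.
\end{enumerate}
Then every smooth solution of \eqref{equation} satisfies $\osc_Mu\leq C(M,\omega,\Lambda)$. More generally, this holds for every smooth admissible $u$ with
\begin{equation}\label{ineq}
0\leq P(\chi_u)\leq\Lambda\omega^n .
\end{equation}
\end{theorem}

\begin{remark}
In (1) and (2) only the $C^0$ norm of $\chi$ is used. In all cases $C$ stays bounded when $\omega$ ranges over a $C^\infty$-compact set of metrics. Case (1) is the closest to \cite{FZ,FLZZ}; what it adds is an absolute bound for all $(k,l)$ in terms of $(M,\omega)$, $\sup|\chi|$ and $\psi$ alone. In (2) and (3) the integral of $P(\chi_u)$ depends on $u$, so the intersection theory used in those papers is not available.
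\end{remark}

The list in Theorem~\ref{main} is sharp, and so is the dependence on two derivatives of $\psi$.

\begin{theorem}\label{counter}
In each of the following situations there are a closed manifold $M$ of dimension $n$ and smooth data $(\omega_j,\chi_j,\psi_j)$, with $\chi_j>0$, $S(\chi_j)>0$ and $\inf_j\inf_M\psi_j>0$, for which \eqref{equation} has smooth solutions $u_j$ with $\osc_Mu_j\to\infty$.
\begin{enumerate}
\item For any $2\leq l<k\leq n$: $\omega_j$ is a fixed K\"ahler metric, the $\chi_j$ are K\"ahler and converge smoothly to a K\"ahler metric, and the $\psi_j$ converge smoothly.
\item For any $1\leq l<k\leq n$ with $n\geq3$: $\psi_j=1$, and $\omega_j$, $\chi_j$ converge smoothly to Hermitian metrics.
\item For any $1\leq l<k\leq n$: $\omega_j$ and $\chi_j$ are fixed flat metrics on a torus, and the $\psi_j$ are bounded in $C^{1,\alpha}$ for every $\alpha<1$.
\end{enumerate}
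\end{theorem}

\begin{remark}
In (1) the form $\chi_j$ varies with $j$. We do not decide what happens for $l\geq2$ when both $\omega$ and $\chi$ are fixed and only $\psi$ varies in a $C^\infty$-bounded set.
\end{remark}

One application is to the Monge-Amp\`ere equation with a semipositive reference form. Unlike in \cite{GL}, neither bigness nor a lower bound on Monge-Amp\`ere masses is assumed, but the density is bounded from above and below.

\begin{corollary}
Let $\theta\geq0$ be a smooth $(1,1)$ form, not necessarily closed, on a closed Hermitian surface, with $\|\theta\|_{C^2}\leq\Lambda$. If $u$ is smooth, $\theta_u>0$ and $\Lambda^{-1}\omega^2\leq\theta_u^2\leq\Lambda\omega^2$, then $\osc_Mu\leq C(M,\omega,\Lambda)$.
\end{corollary}

This is case (3) of Theorem~\ref{main} for $\chi=\theta+\Lambda^{-1/2}\omega$ and $\psi=2\Lambda^{-1/2}$.

The proof of Theorem~\ref{main} starts from the integration by parts of \cite{Sun}. Under \eqref{cone} the resulting energy no longer controls $\int|\nabla u|^2$, and Moser iteration breaks down. We show instead that the sublevel sets of $u$ can shrink slowly only if the layers between them carry a definite amount of the mass $\int\tr_\omega\chi_u$, which is bounded. This uses a monotonicity formula of the type of Lelong and Allard \cite{Al}, and an inequality of Serre \cite{Se} to handle negative eigenvalues. No auxiliary equation is solved.

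\section{The estimates under the boundary cone condition}

In this section $u$ is as in Theorem~\ref{main}, with $\sup_Mu=0$. The letters $c$ and $C$ denote uniform positive constants. Integrals and volumes $|\cdot|$ are taken with respect to $\omega^n$. For a $(1,0)$ form $\xi$ we write $[\xi]=\sqrt{-1}\xi\wedge\bar\xi$.

Let $\sigma_j$ be the elementary symmetric functions of the eigenvalues $\lambda_1\geq\dots\geq\lambda_n$, and let $\sigma_{j;i}$ be the same with $\lambda_i$ omitted. We use the following standard facts. For $0\leq l<k$, the function $(\sigma_k/\sigma_l)^{1/(k-l)}$ is concave and increasing on $\Gamma_k$ and tends to $0$ at $\p\Gamma_k$. In particular $\Gamma_k\cap\{\sigma_k\geq c\sigma_l\}$ is closed. On $\Gamma_2$ we have $\sum\lambda_i^2<\sigma_1^2$. If $\beta\in\Gamma^k_\omega$ and $H$ is a complex hyperplane, then $\beta|_H$ has its eigenvalues in $\Gamma_{k-1}$.

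If $|\xi|=1$ and $H=\ker\xi$, then $n[\xi]\wedge S(\beta)=S_H(\beta)\omega^n$, where
\begin{equation}\label{SH}
S_H=l\psi E_{l-1}\,(q_H^{k-l}-1),\qquad
q_H=\Big(\frac{kE_{k-1}}{l\psi E_{l-1}}\Big)^{\frac1{k-l}},\qquad
E_j=\frac{\sigma_j(\beta|_H)}{\binom{n-1}{j}} .
\end{equation}
Suppose that $\beta\in\Gamma^k_\omega$ and $P(\beta)\geq0$. The form $S(\beta)$ is diagonal together with $\beta$, and by the Newton-Maclaurin inequality its entries satisfy
\begin{equation}\label{NM}
S_i\geq\binom nk^{-1}\frac{\sigma_{k-1;i}\sigma_{l;i}-\sigma_{k;i}\sigma_{l-1;i}}{\sigma_l}\geq c\,\frac{\sigma_{k-1;i}\sigma_{l;i}}{\sigma_l}>0 .
\end{equation}

For the rest of this section $\lambda_i$ and $\sigma_j$ refer to $\chi_u$. By \eqref{ineq}, $\sigma_1\geq c$. Integration against a Gauduchon metric and its Green function (see \cite[Section 3]{Sz}) gives
\begin{equation}\label{mass}
\int_M\sigma_1\leq C,\qquad\int_M|u|\leq C .
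\end{equation}
Let $A=\sigma_1I-\chi_u$ be the positive endomorphism with eigenvalues $\sigma_{1;i}$, and put
\[
\Omega=\int_0^1S(\chi_{tu})\,dt,\qquad|\xi|_\Omega^2=\frac{[\xi]\wedge\Omega}{\omega^n}.
\]

\begin{lemma}\label{pointwise}
At every point and for every $\xi$,
\begin{equation}\label{pw}
|\xi|^2+|A\xi|^2\leq C\sigma_1|\xi|^2_\Omega,\qquad\lambda_n\geq-C(\det A)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\xi|=1$ and $H=\ker\xi$. Since $q_H(\chi)\geq1$, concavity gives
\[
q_H(\chi_{tu})-1\geq t\,(q_H(\chi_u)-1)\geq0,\qquad E_{l-1}(\chi_{tu})\geq t^{l-1}E_{l-1}(\chi_u).
\]
Hence $S_H(\chi_{tu})\geq t^{k-1}S_H(\chi_u)$, and $\Omega\geq S(\chi_u)/k$. The first inequality in \eqref{pw} therefore holds at any point where
\begin{equation}\label{diag}
\sigma_1S_i\geq c\,(1+\sigma_{1;i}^2)\qquad\text{for all }i .
\end{equation}
If $k=2$, then \eqref{diag} follows from \eqref{NM}, since $S_i>0$ forces $\sigma_{1;i}\geq c$.

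Let $k\geq3$. For a unit form $\beta$ on $H$, the polynomial $t\mapsto S_H(\chi+t\beta)$ is not constant. Otherwise the whole line $\chi|_H+t\beta$ would stay in the closed set $\Gamma_{k-1}\cap\{S_H\geq0\}$, whereas $\Gamma_2$ contains no line. The possible triples $(\chi|_H,\psi,\beta)$ form a compact set, so some nonconstant coefficient has modulus at least $c$. Write $\ddc u|_H=R\beta$. The polynomial $S_H(\chi+tR\beta)$ is nonnegative on $[0,1]$, so its integral is at least $cR$ when $R\geq1$. Thus
\[
\langle A\xi,\xi\rangle=\tr(\chi_u|_H)\leq C(1+|\xi|_\Omega^2).
\]
If $|\xi|_\Omega\geq1$ we are done, because $0\leq A\leq2\sigma_1$.

If $|\xi|_\Omega<1$, the least eigenvalue $\sigma_{1;1}$ of $A$ is at most $C$. Then $(\lambda_2,\dots,\lambda_n)\in\Gamma_2$ is bounded, and since $S_1>0$ it lies in a fixed compact subset of $\Gamma_{k-1}$. For large $\lambda_1$ it follows that $\sigma_l\leq C\sigma_1$, $\sigma_{j;1}\geq c$ and $\sigma_{j;i}\geq c\sigma_1$ for $i\geq2$ and $1\leq j\leq k-1$. By \eqref{NM}, $S_1\geq c/\sigma_1$ and $S_i\geq c\sigma_1$ for $i\geq2$, which gives \eqref{diag}. For bounded $\lambda_1$ the eigenvalues lie in a compact subset of $\Gamma_k$, and \eqref{diag} again follows from \eqref{NM}.

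Finally, $\sum\lambda_i^2<\sigma_1^2$ implies $\lambda_n^2\leq2\sigma_1\sigma_{1;1}$ and $\lambda_2\leq\sigma_1/\sqrt2$. Hence $\det A\geq c\,\sigma_{1;1}\sigma_1^{n-1}\geq c|\lambda_n|^n$.
\end{proof}

For $s\geq0$ and $t>0$ we set
\[
V(s)=|\{-u>s\}|,\qquad U(s)=\int_s^\infty V,\qquad\Sigma(s,t)=\{s<-u<s+t\}.
\]
The next lemma is the only place where assumptions (1)--(3) are used.

\begin{lemma}\label{energy}
We have $\displaystyle\int_{\Sigma(s,t)}|\p u|^2_\Omega\leq Ct\,\big(V(s)+U(s)\big)$.
\end{lemma}

\begin{proof}
In the three cases $\ddc\Omega$ equals $0$, $-\ddc\psi\wedge\omega^{n-1}$ and $\ddc(2\chi-\psi\omega)$ respectively. So $\ddc\Omega\leq C\omega^n$. Moreover $\ddc u\wedge\Omega=P(\chi_u)-P(\chi)\leq C\omega^n$. Define $\Phi$ by $\Phi(s)=0$ and $\Phi'(y)=\min\{(y-s)_+,t\}$. By Stokes' theorem,
\[
\int_M\Phi''(-u)\,[\p u]\wedge\Omega=\int_M\Phi'(-u)\,\ddc u\wedge\Omega+\int_M\Phi(-u)\,\ddc\Omega ,
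\]
and the right side is at most $CtV(s)+CtU(s)$.
\end{proof}

We shall use Serre's inequality \cite[Section 2]{Se}. It states that a smooth, compactly supported field $\mathsf T$ of positive semidefinite symmetric matrices on $\mathbb R^m$ satisfies
\begin{equation}\label{serre}
\big\|(\det\mathsf T)^{1/m}\big\|_{L^{m/(m-1)}}\leq C(m)\,\|\dv\mathsf T\|_{L^1}.
\end{equation}

\begin{lemma}\label{key}
There is a uniform $\epsilon>0$ with the following property. Let $s\geq0$, $t>0$ and $\tau=\min\{t,1\}$. If
\begin{equation}\label{slow}
0<V(s)+U(s)/t\leq24\,V(s+t)\qquad\text{and}\qquad V(s)^{1/2n}\leq\epsilon\tau,
\end{equation}
then $\int_{\Sigma(s,t)}\sigma_1\geq\epsilon\tau$.
\end{lemma}

\begin{proof}
Put $m=2n$, $W=\{-u>s\}$ and $W'=\{-u>s+t\}$. Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $0\leq\zeta\leq1$. With $y=(-u-s)/t$, define
\[
a=\frac{\zeta(y)^2}{\tau}\sigma_1,\qquad
\mathsf T=\frac{\zeta(y)^2}{\tau}A,\qquad
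e=\mathbf 1_W+\frac{\tau}{t^2}\mathbf 1_{\Sigma(s,t)}|\p u|_\Omega^2,\qquad
\eta=\frac{\int_0^y\zeta}{\int_0^1\zeta}.
\]
We write $a(B)$ and $e(B)$ for the integrals over a set $B$. By Lemma~\ref{energy} and \eqref{slow},
\begin{equation}\label{total}
|W|\leq e(M)\leq C|W'| .
\end{equation}

Regard $A$ and $\mathsf T$ as real symmetric tensors. The Hodge dual of $\sigma_1\omega-\chi_u$ is a constant multiple of $\chi_u\wedge\omega^{n-2}$, and $d\chi_u=d\chi$. Hence $|\dv A|\leq C\sigma_1$. Lemma~\ref{pointwise} now yields
\begin{equation}\label{structure}
\begin{gathered}
|\nabla\eta|\leq C\sqrt{ae},\qquad|\dv\mathsf T|\leq Ca+\frac C\tau\sqrt{ae},\\
\tr\mathsf T=(m-2)a,\qquad0\leq\mathsf T\leq\big(a+C(\det\mathsf T)^{1/m}\big)I .
\end{gathered}
\end{equation}

We assume that $a(M)<\epsilon$ and seek a contradiction. Fix a small $R_0$ depending on $(M,\omega)$. All balls below are geodesic balls of radius at most $10R_0$. Fix a smooth nonincreasing function $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
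\[
\vartheta(x,R)=R^{2-m}\int_M\varphi\Big(\frac{\operatorname{dist}(x,\cdot)}R\Big)a,\qquad
d(x,R)=\frac{|W\cap B(x,R)|}{|B(x,R)|}.
\]

\emph{Step 1. At most points of $W'$, $\vartheta$ is bounded below at some scale.}
For $x\in W$, let $r(x)$ be the largest $R\leq2R_0$ with $d(x,R)\geq1/2$. Since $|W|\leq\epsilon^m$, we have $r(x)\leq C\epsilon$ and $d(x,r(x))=1/2$.

Let $\mathcal G$ be the set of $x\in W'$ such that $e(B)\leq C_1|W'\cap B|$ for every ball $B$ centered at $x$. By the Besicovitch covering theorem, $|W'\setminus\mathcal G|\leq Ce(M)/C_1$. By \eqref{total} we can fix $C_1$ so that $|\mathcal G|\geq|W'|/2\geq c|W|$.

Let $x\in\mathcal G$ and $B=B(x,r(x))$. The function $\eta$ vanishes on half of $B$ and equals $1$ on $W'$. By the Poincar\'e inequality and \eqref{structure},
\[
|W'\cap B|\leq Cr(x)\int_B|\nabla\eta|\leq Cr(x)\sqrt{a(B)\,|W'\cap B|}.
\]
Also $C_1|W'\cap B|\geq e(B)\geq|B|/2$. Therefore
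\begin{equation}\label{lower}
a\big(B(x,r(x))\big)\geq c_1r(x)^{m-2}\qquad\text{for }x\in\mathcal G .
\end{equation}

Let $\delta\leq\min\{c_1,1\}$ be a uniform constant to be chosen. For $x\in\mathcal G$, let $\rho(x)$ be the largest $R$ with $\vartheta(x,R)\geq\delta$. Then $\rho(x)\geq r(x)$, and $\rho(x)\leq R_0$ if $\epsilon$ is small in terms of $\delta$.

\emph{Step 2. There is a point $x\in\mathcal G$ such that}
\begin{equation}\label{decay}
d(x,R)\leq r(x)/R\qquad\text{for }\rho(x)\leq R\leq2R_0 .
\end{equation}
If \eqref{decay} fails at $x$, there are $i\geq1$ and $R_x\in[\rho(x),2R_0]$ with
\[
d(x,R_x)>2^{-i-1},\qquad r(x)<2^{-i}R_x .
\]
Let $\mathcal G_i$ be the set of such $x$ for a given $i$. By Vitali's lemma there are disjoint balls $B_j=B(x_j,R_j)$, with $x_j\in\mathcal G_i$ and $R_j=R_{x_j}$, such that each $x\in\mathcal G_i$ lies in some $3B_j$ with $R_x\leq2R_j$.

The points assigned to $j$ have $r(x)\leq2^{1-i}R_j$. By Vitali's lemma again, they are covered by the fivefold dilates of disjoint balls $B(z,r(z))\subset4B_j$ centered at such points. By \eqref{lower}, and since $4R_j\geq\rho(x_j)$, their outer measure is at most
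\[
C\sum_zr(z)^m\leq C4^{-i}R_j^2\,a(4B_j)\leq C4^{-i}\delta R_j^m\leq C2^{-i}\delta\,|W\cap B_j| .
\]
Summing over $j$ and $i$ gives $\sum_i|\mathcal G_i|\leq C\delta|W|$. We fix $\delta$ so that this is less than $|\mathcal G|$.

\emph{Step 3. Monotonicity.}
Take $x$ as in Step 2 and drop it from the notation. Let $\varrho$ be the distance to $x$, let $\rho\leq R\leq R_0$, and put $Y=\varphi(\varrho/R)\varrho\nabla\varrho$. By \eqref{structure} and $\varphi'\leq0$,
\[
\langle\mathsf T,\nabla Y\rangle\geq\Big((m-2)\varphi+\frac\varrho R\varphi'\Big)a-C\big((\det\mathsf T)^{1/m}+Ra\big)\mathbf 1_{B_{2R}} .
\]
The first term on the right has integral $-R^{m-1}\vartheta'(R)$. Integrating by parts on the left, we obtain
\[
-R^{m-1}\vartheta'(R)\leq C\int_{B_{2R}}\Big((\det\mathsf T)^{1/m}+Ra+\frac R\tau\sqrt{ae}\Big).
\]
Apply \eqref{serre} to $\varphi(\varrho/2R)\mathsf T$ in normal coordinates. Since $\mathsf T$ vanishes outside $W$, H\"older's inequality gives
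\[
\int_{B_{2R}}(\det\mathsf T)^{1/m}\leq C\,d(2R)^{1/m}\int_{B_{4R}}\Big(a+\frac R\tau\sqrt{ae}\Big).
\]
Now $a(B_{4R})\leq CR^{m-2}\vartheta(4R)\leq CR^{m-2}$. Since $x\in\mathcal G$, \eqref{total} and \eqref{slow} give
\[
e(B_{4R})\leq C\min\{R^m,|W|\}\leq CR^{m-2}|W|^{2/m}\leq CR^{m-2}\epsilon^2\tau^2 .
\]
Combining these inequalities with \eqref{decay}, we find
\[
-\vartheta'(R)\leq C\Big(1+\frac1R\Big(\frac\rho R\Big)^{1/m}\Big)\vartheta(4R)+C\epsilon .
\]
The coefficient of $\vartheta(4R)$ has uniformly bounded integral over $[\rho,R_0]$, and $\vartheta(R)\leq C\epsilon$ for $R\geq R_0$. Gronwall's inequality, applied to $\sup_{R'\geq R}\vartheta(R')$, gives $\delta=\vartheta(\rho)\leq C\epsilon$. This is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use an iteration of De Giorgi type. By \eqref{mass} there is a uniform $s_0$ with $V(s_0)\leq\epsilon^{2n}$. We may assume that $U(s_0)>0$. Define $s_j$ by $U(s_j)=2^{-j}U(s_0)$, and let $t_j=s_{j+1}-s_j$. Then $\sup(-u)=s_0+\sum t_j$, and in particular $t_j\to0$. Since $V$ is nonincreasing,
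\begin{equation}\label{convex}
V(s_{j+1})\leq\frac{U(s_j)}{2t_j}\leq V(s_j),\qquad\text{and hence}\qquad t_j\leq2t_{j+1}.
\end{equation}

Call $j\geq1$ good if $t_{j+1}\leq2t_{j-1}$. For such $j$ we have $t_{j-1}/2\leq t_j\leq4t_{j-1}$, and
\[
V(s_j)+\frac{U(s_j)}{t_j}\leq U(s_j)\Big(\frac1{t_{j-1}}+\frac1{t_j}\Big)\leq\frac{6U(s_j)}{t_{j+1}}\leq24V(s_{j+1}).
\]
So either Lemma~\ref{key} applies to $(s_j,t_j)$, or $t_j<1$ and $(\epsilon t_j)^{2n}<V(s_j)\leq C2^{-j}/t_j$. In both cases
\[
\min\{t_{j-1},1\}\leq Cb_j,\qquad\text{where }b_j=2^{-\frac j{2n+1}}+\int_{\Sigma(s_j,t_j)}\sigma_1 .
\]
By \eqref{mass}, $\sum b_j\leq C$. We claim that for every $j\geq1$,
\[
\log(1+t_{j-1})-\log(1+t_{j+1})+\tfrac14\min\{t_{j-1},1\}\leq Cb_j .
\]
If $j$ is good, the left side is at most $3\min\{t_{j-1},1\}$, because $t_{j+1}\geq t_{j-1}/4$. Otherwise $t_{j+1}>2t_{j-1}$ and the left side is negative. This proves the claim. Summing it over $j>i$ shows that $t_i\leq C$ for every $i$ and that $\sum\min\{t_j,1\}\leq C$. Hence $\sum t_j\leq C$.
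\end{proof}

\section{The counterexamples in the remaining cases}

Let $\T=\mathbb C/2\pi(\mathbb Z+\sqrt{-1}\mathbb Z)$. On powers of $\T$ we write $e_j=[dz_j]$ and $x_j=\operatorname{Re}z_j$.

\begin{proof}[Proof of Theorem~\ref{counter} (3)]
On $\T^n$ let $\omega=\sum e_j$ and $\chi=\omega+e_1$. Choose smooth functions $\mu_\epsilon(z_1)>0$ that equal $(|z_1|^2+\epsilon)\log^2(|z_1|^2+\epsilon)$ for $|z_1|\leq1/4$, and that converge smoothly to a positive function $\mu_0$ away from $z_1=0$. Let $1/c_\epsilon$ be the mean of $1/\mu_\epsilon$. It has a finite positive limit.

Solve $(u_\epsilon)_{1\bar1}=c_\epsilon/\mu_\epsilon-1$ on $\T$. Then $u_\epsilon$ solves \eqref{equation} with
\[
\psi_\epsilon=\frac{n\mu_\epsilon+kc_\epsilon}{n\mu_\epsilon+lc_\epsilon}\in\Big(1,\frac kl\Big).
\]
Thus $S(\omega)>0$, and so $S(\chi)>0$. Since $|\nabla^2\mu_\epsilon|\leq C\log^2|z_1|$ near $0$, the $\psi_\epsilon$ are bounded in $C^{1,\alpha}$. But $|\log|z_1||/\mu_0$ is not integrable, so Green's formula gives $\osc u_\epsilon\to\infty$.
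\end{proof}

For (1) and (2) we construct data, depending on a parameter $t$, for which \eqref{cone} is an equality along a divisor with two components. At $t=t_0$ there will be a strict subsolution with poles on this divisor. For $t<t_0$ the equation will be solvable, and the maximum principle will force the solutions to blow up as $t\to t_0$.

On $\T^2$ let $Z=\{z_1=0\}$. Let $N$ be a Hermitian holomorphic line bundle with curvature
\[
\Theta_0=c_0\sqrt{-1}\,(dz_1\wedge d\bar z_2+dz_2\wedge d\bar z_1).
\]
It exists for a suitable $c_0>0$. Put $f=\cos(x_1+x_2)$, and fix a smooth even function $b(x_1)\geq0$, not identically zero, supported in $\{\cos x_1<0\}$. Let $\gamma_1\in\mathbb R$ and $\gamma_2>0$ be given. For small parameters $\epsilon,\kappa,t$ define
\begin{equation}\label{Q}
\begin{gathered}
\omega_0=e_1+e_2+\epsilon\,\ddc f-\kappa\Theta_0,\qquad\alpha=tb\,e_1,\\
p=\tr_{\omega_0}\alpha,\qquad Q=\omega_0-\gamma_1\alpha+\gamma_2\,p\,\alpha .
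\end{gathered}
\end{equation}
By Gauduchon's theorem \cite{Ga} there is a unique $G>0$ of mean $1$ with $\ddc(GQ)=0$, and it depends smoothly on the parameters. The equation $Q\wedge\ddc v=\nu$ is solvable exactly when $\int G\nu=0$.

\begin{lemma}\label{torus}
There are arbitrarily small $\epsilon,\kappa,t_0>0$ such that $\int GQ\wedge\Theta_0$ vanishes at $t=t_0$ and is positive for $t<t_0$ close to $t_0$. Moreover, at $t=t_0$ there are $g\in C^\infty(\T^2)$ and $K>0$ with
\begin{equation}\label{signs}
Q\wedge(\Theta_0+\ddc g)=0,\qquad\int_Z(g-K)\,GQ>0>\int_Z(g+K)\,Q .
\end{equation}
\end{lemma}

\begin{proof}
The form $\ddc Q=\gamma_2\,\ddc p\wedge\alpha$ is divisible by $\epsilon t^2$. When all parameters vanish, the quotient is $-\frac{\gamma_2}{16}b^2f\,e_1\wedge e_2$. Hence $G=1+\epsilon t^2\hat G$, where $\hat G$ is smooth in the parameters and its value $G_0$ at the origin satisfies
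\[
\Delta G_0=\tfrac{\gamma_2}4\,b^2f .
\]
Here $\Delta$ is the Euclidean Laplacian, so that $\Delta f=-2f$. We also have
\begin{equation}\label{QTheta}
Q\wedge\Theta_0=\tfrac{c_0}2(\epsilon f+4c_0\kappa)\,e_1\wedge e_2 .
\end{equation}
So $\int GQ\wedge\Theta_0$ is a fixed positive multiple of $4c_0\kappa+\epsilon^2t^2\operatorname{mean}(\hat Gf)$. Note that
\[
\operatorname{mean}(G_0f)=-\tfrac{\gamma_2}8\operatorname{mean}(b^2f^2)<0 .
\]
Given small $\epsilon,t_0>0$, the integral therefore vanishes for some positive $\kappa=O(\epsilon^2t_0^2)$, and its $t$-derivative there is negative.

For these parameters the equation for $g$ is solvable. By \eqref{QTheta}, $g=\epsilon(c_0f+o(1))$ up to a constant. Let $\mathcal K>0$ be the Green function of $1-d^2/dx_1^2$ on the circle, with pole at $0$. Since $b$ and $\mathcal K$ are even,
\[
G_0|_Z=c_2\cos x_2,\qquad c_2=-\frac{\gamma_2}4\int\mathcal K\,b^2\cos x_1\,dx_1>0 .
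\]
Consequently
\[
\frac{\int_Zg\,GQ}{\int_ZGQ}-\frac{\int_Zg\,Q}{\int_ZQ}=\epsilon^2t_0^2\Big(\frac{c_0c_2}2+o(1)\Big)>0 .
\]
Add a constant to $g$ so that the two averages have opposite signs, and take $K$ small.
\end{proof}

View $\T^2$ as the zero section of $N\subset\mathbb P(N\oplus\mathcal O)$, and let $X$ be the blow-up of this threefold along $Z$. Let $D_1\cong\T^2$ be the strict transform of the zero section, $D_2$ the exceptional divisor, and $D=D_1\cup D_2$. The two components meet transversally along a copy of $Z$. We take
\[
M=X\times\T^{n-3}.
\]
Functions, forms and subsets are pulled back under $M\to X\to\T^2$ without change of notation.

The circle action on $N$ lifts to $X$. Let $\omega'$ be an invariant K\"ahler metric on $X$. For small $\delta>0$, the form $\omega_X=\omega_0+\delta(\omega'-\omega'|_{D_1})$ is an invariant K\"ahler metric with $\omega_X|_{D_1}=\omega_0$ and $\omega_X\geq\omega_0/2$. By invariance, the normal direction of $D_1$ lies in the kernel of $\alpha$. So replacing $\omega_0$ by $\omega_X$ in the formulas for $p$ and $Q$ extends them from $D_1$ to $X$. The function $p$ is small, and $Q=\omega_X$ near $D_2$.

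Let $\omega_1$ be a flat metric on $\T^{n-3}$. For part (1) of Theorem~\ref{counter} we choose
\begin{gather*}
\gamma_1=\frac{k+l-3}{n-2},\qquad\gamma_2=\frac{(k-1)(l-1)}{(n-1)(n-2)},\\
\omega=\omega_X+\omega_1,\qquad\chi=\omega-\alpha,\qquad\psi_*=\frac{k\,(n-1-(k-1)p)}{l\,(n-1-(l-1)p)} .
\end{gather*}
Here $\gamma_2>0$ exactly because $l\geq2$. For part (2) we choose
\[
\gamma_1=0,\qquad\gamma_2=1,\qquad\chi=\omega=Q+\omega_1,\qquad\psi_*=k/l .
\]
Until the final proof, $P$, $S$ and $q_H$ refer to $\psi=\psi_*$. For a form $\beta$ on $X$, let $\tr_i\beta$ be the trace of $\beta|_{D_i}$ with respect to $Q|_{D_i}$. Both choices have the following properties.
\begin{enumerate}
\item[(A)] At every point $\min_Hq_H(\chi)=1$. Near $D_2$ we have $\chi=\omega$ and $\psi_*=k/l$.
\item[(B)] If $H$ is tangent to $D_i$, then $q_H(\chi)=1$, and the derivative of $q_H$ at $\chi$ in the direction of a form $\beta$ on $X$ is a positive multiple of $\tr_i\beta$.
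\end{enumerate}
For the second choice this is clear. For the first, $\chi|_H$ has eigenvalues $(1-p_H,1,\dots,1)$ with $0\leq p_H\leq p$. Equality $p_H=p$ holds for some $H$, and in particular if $H$ is tangent to $D_i$. This gives (A). At $(1-p,1,\dots,1)$, the partial derivatives of $F=\log(E_{k-1}/E_{l-1})$ satisfy
\[
F_1=\frac{(n-1)(k-l)}{(n-1-(k-1)p)(n-1-(l-1)p)},\qquad(1-p)F_1+(n-2)F_2=k-l .
\]
Hence $F_2/F_1=1-\gamma_1p+\gamma_2p^2$. In the same frame $Q|_{D_i}=\operatorname{diag}(F_2/F_1,1)$, which gives (B).

Let $s_i$ be a defining section of $D_i$. Choose smooth norms so that, with $a_i=-\log|s_i|^2$,
\[
L:=a_1+a_2=-\log|\cdot|_N^2+g\qquad\text{near }D .
\]
Off $D$ we have $\ddc a_i=\Theta_i$, where $\Theta_i$ is smooth on $X$. Near $D$, the form $\Theta:=\Theta_1+\Theta_2$ equals $\Theta_0+\ddc g$. Put
\[
r^2=|s_1|^2+|s_2|^2,\qquad\Xi=\sum|s_i|^2[\p a_i].
\]
The form $\Xi$ is smooth and semipositive. Near $Z$ it has rank two, and along $Z$ its kernel is $TZ$. Direct differentiation gives
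\begin{equation}\label{r}
\ddc r^{1/2}\geq\tfrac1{16}r^{-3/2}\Xi-C\omega_X,\qquad[\p r^{1/2}]\leq r^{-1}\Xi,\qquad\ddc\log r\geq-C\omega_X .
\end{equation}
Set $G_1=G$ and $G_2=1$, so that $\ddc(G_iQ)=0$ on $D_i$.

\begin{lemma}\label{glue}
For $i=1,2$ let $\beta_i$ be a smooth real $(1,1)$ form on $D_i\setminus Z$ with $|\beta_i|\leq C/r$ and $\int G_iQ\wedge\beta_i>0$. Then there is $h\in C^\infty(X\setminus Z)$, equal to $r^{1/2}$ near $Z$, such that $\tr_i(\beta_i+\ddc h)\geq cr^{-3/2}$ on $D_i\setminus Z$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the function $\tr_i(\beta_i+\delta\,\ddc r^{1/2})$ has positive integral against $G_iQ^2$. By \eqref{r} it tends to $+\infty$ at $Z$. So it dominates a smooth function on $D_i$ with positive integral. Adding $\tr_i\ddc v_i$ for a suitable smooth $v_i$ turns the latter into a positive constant. For small $\delta'>0$, the function $h_i=v_i+\delta r^{1/2}+\delta'\log r$ then satisfies $\tr_i(\beta_i+\ddc h_i)>0$ and tends to $-\infty$ at $Z$.

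By \eqref{r}, $r^{1/2}$ satisfies the required inequality on some set $\{0<r\leq r_0\}$. Add a constant to $h_i$ so that $h_i>r^{1/2}+1$ on $\{r=r_0\}$. On $\{r\leq r_0\}$, replace $h_i$ by a regularized maximum of $h_i$ and $r^{1/2}$. The two resulting functions equal $r^{1/2}$ near $Z$, so they have a common extension $h$.
\end{proof}

The next barrier is in the spirit of Ueda's functions near a nodal curve \cite{Ue}.

\begin{lemma}\label{sub}
Let $t=t_0$. There is $\rho\in C^\infty(M\setminus D)$, tending to $-\infty$ at $D$, such that $\chi_\rho\geq\chi/2$ on $M\setminus D$ and $P(\chi_\rho)>0$ near $D$.
\end{lemma}

\begin{proof}
Let $\beta_1=\ddc(a_2(g-K))$ and $\beta_2=-\ddc(a_1(g+K))$. By the Poincar\'e-Lelong formula and \eqref{signs},
\begin{align*}
\int_{D_1\setminus Z}GQ\wedge\beta_1&=2\pi\int_Z(g-K)GQ>0,\\
\int_{D_2\setminus Z}Q\wedge\beta_2&=-2\pi\int_Z(g+K)Q>0 .
\end{align*}
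Take $h$ from Lemma~\ref{glue}. Where $L$ is large, define
\[
\theta=\frac{a_2}L,\qquad v=\theta g-K\theta(1-\theta)+\frac hL,\qquad\phi=L-v,\qquad\rho_0=-\log\phi .
\]
The functions $\theta$ and $v$ are bounded. Write $\xi=L\,\p\theta=\p a_2-\theta\,\p L$ and $\hat g=g-K+2K\theta$, and let $[\xi,\xi']=\sqrt{-1}(\xi\wedge\bar\xi'+\xi'\wedge\bar\xi)$. Then
\begin{align*}
\p v&=\theta\,\p g+\frac{\hat g\xi+\p h}L-\frac{h\,\p L}{L^2},\\
\ddc v&=\theta\,\ddc g+\frac{[\xi,\p g]+\hat g(\Theta_2-\theta\Theta)+\ddc h}L\\
&\qquad+\frac{2K[\xi]-h\Theta-[\hat g\xi+\p h,\p L]}{L^2}+\frac{2h[\p L]}{L^3}.
\end{align*}
We have $\phi\,\ddc\rho_0=-\Theta+\ddc v+[\p\phi]/\phi$, and $[\p\phi]/\phi\geq L^{-5/4}(\frac12[\p L]-[\p v])$. By the Cauchy-Schwarz inequality, for large $L$,
\begin{equation}\label{hess}
\begin{aligned}
\phi\,\ddc\rho_0\geq{}&\frac{[\p L]}{3L^{5/4}}-\Theta+\theta\,\ddc g+\frac{[\xi,\p g]+\hat g(\Theta_2-\theta\Theta)+\ddc h}L\\
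&+\frac{K[\xi]-[\p h]}{L^2}-\frac{C\omega_X}{L^{5/4}} .
\end{aligned}
\end{equation}
Using Cauchy-Schwarz once more, together with \eqref{r}, we get
\begin{equation}\label{rough}
\phi\,\ddc\rho_0\geq cL^{-1}r^{-3/2}\Xi-C\omega_X .
\end{equation}
Extend $\rho_0$ smoothly to $X\setminus D$, and let $\rho=\varepsilon\rho_0$ with $\varepsilon>0$ small. Then $\chi_\rho\geq\chi/2$. It remains to check that $P(\chi_\rho)>0$ at points $x$ where $L$ is large in terms of $\varepsilon$.

\emph{Case 1: $r\leq L^{-2}$.} Here $\chi=\omega$. By \eqref{rough}, as $L\to\infty$ all eigenvalues of $\chi_\rho$ are at least $1-o(1)$, and two of them tend to infinity. At the eigenvalues $(1+y,1+y,1,\dots,1)$ we have
\[
\frac{P}{\omega^n}=1-\frac kl+\frac{k(k-l)}{n(n-1)}y^2,
\]
which is positive for a fixed large $y$. The claim follows from the monotonicity of $\sigma_k/\sigma_l$.

\emph{Case 2: $r>L^{-2}$.} Let $\{i,j\}=\{1,2\}$ with $|s_i|\leq|s_j|$. Then $|a_j|\leq C\log L$ and $|s_i|\leq e^{-L/3}$. If $i=1$, then $\theta=a_2/L$ is small. If $i=2$, then $1-\theta=a_1/L$ is small, and $\xi=-\p a_1+(1-\theta)\p L$. Substitute these in \eqref{hess} and absorb the terms containing $\p L$ in the first term. This gives $\phi\,\ddc\rho_0\geq\frac14L^{-5/4}[\p L]+B$, where
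\[
B=-\Theta^{(i)}+\frac{\beta_i+\ddc h}L+\frac{K[\p a_j]}{2L^2}-\frac{[\p h]}{L^2}-\frac{C\omega_X}{L^{5/4}},\qquad\Theta^{(1)}=\Theta,\quad\Theta^{(2)}=\Theta_0 .
\]

Freeze $L$ and $\phi$ at their values at $x$, and let $x'$ be the nearest point of $D_i$. Between $x$ and $x'$ we have $B\geq-C\omega_X$ and $|B|+|\nabla B|\leq L^C$. Also $\tr_i\Theta^{(i)}=0$: for $i=1$ by \eqref{signs}, and for $i=2$ because $z_1=0$ on $D_2$. So Lemma~\ref{glue} and \eqref{r} give $\tr_iB\geq c/L$ at $x'$.

At $x'$, move $\varepsilon B/\phi$ linearly towards its lower bound $-C\varepsilon\omega_X/L$ until its trace on $D_i$ equals $c\varepsilon/L^2$. The resulting form has norm at most $C\varepsilon/L$ on $TD_i$. By monotonicity, (B) and Taylor's formula, for $H$ tangent to $D_i$ at $x'$,
\[
q_H(\chi+\varepsilon B/\phi)\geq1+(c\varepsilon-C\varepsilon^2)L^{-2}.
\]
Fix $\varepsilon$ so that $C\varepsilon\leq c/2$. The pair $(x,\ker\p L)$ lies within $L^Ce^{-L/3}$ of $(x',H)$. Hence $S_{\ker\p L}(\chi+\varepsilon B/\phi)\geq c\varepsilon L^{-2}$ at $x$.

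Finally, $P(\beta+R[\p L])=P(\beta)+R[\p L]\wedge S(\beta)$ for all $\beta$ and $R$. Take $\beta=\chi+\varepsilon B/\phi>0$ and $R=\varepsilon/(4\phi L^{5/4})$. The first term is $O(L^C)$. The second is positive and exponentially large, since $|\p L|\geq ce^{L/3}$. As $\chi_\rho\geq\beta+R[\p L]$, we obtain $P(\chi_\rho)>0$.
\end{proof}

We write $\mathcal F_t[u]=(\chi_u^k\wedge\omega^{n-k})/(\chi_u^l\wedge\omega^{n-l})$ for the data with parameter $t$.

\begin{lemma}\label{super}
Let $t<t_0$ be close to $t_0$, and let $\mathcal N$ be a neighborhood of $D$. There is $\delta>0$ such that no smooth admissible $u$ on $M$ satisfies $\mathcal F_t[u]\geq(1-\delta)\psi_*$ on $\mathcal N$.
\end{lemma}

\begin{proof}
Let $\beta=\Theta-\eta\Theta_2$ with $0<\eta<1/4$ small. Then $\int_{D_1}GQ\wedge\beta>0$ by Lemma~\ref{torus}. Since $\Theta|_{D_2}$ is exact,
\[
\int_{D_2}Q\wedge\beta=\eta\int_{D_2}Q\wedge\Theta_1=2\pi\eta\int_ZQ>0 .
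\]
Take $h$ from Lemma~\ref{glue} with $\beta_i=\beta|_{D_i}$. For $T>0$ put
\[
\phi=L-\eta a_2+h,\qquad w=Te^{-2\phi}=T|s_1|^4|s_2|^{4-4\eta}e^{-2h}.
\]
The function $w$ is $C^2$, and $\ddc w=0$ on $D$. Off $D$ we have $\ddc w=2w(2[\p\phi]-\ddc\phi)$.

We claim that there is $L_1$, independent of $T$, such that no point of $\{\phi\geq L_1\}\subset\mathcal N$ satisfies both $\chi_w\in\Gamma^k_\omega$ and $P(\chi_w)\geq0$. At such a point, \eqref{NM} gives $q_H(\chi_w)>1$ for all $H$. So by (A) the point is not on $D$. Take $H=\ker\p\phi$.

Near $D$, the derivative of $q_H$ at $\chi$ in the direction $\ddc\phi$ is at least $c$. In a fixed neighborhood of $Z$ this follows from \eqref{r}, because $\chi=\omega$ and $\Xi$ has rank two. Elsewhere it follows from (B) and Lemma~\ref{glue}, because $H$ extends smoothly across $D_i$ as $TD_i$. By concavity,
\begin{equation}\label{conc}
1<q_H(\chi_w)\leq q_H(\chi)-cw .
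\end{equation}

Near $Z$ this is impossible, as $q_H(\chi)=1$. Elsewhere $q_H(\chi)-1$ is smooth, nonnegative and zero on $D_i$, so it is at most $C|s_i|^2$. Then \eqref{conc} gives $w\leq C|s_i|^2$, and hence $|\ddc w|\leq C$. Thus $\chi_w$ lies in a compact subset of $\Gamma^k_\omega$ independent of $T$, and \eqref{NM} gives $q_H(\chi_w)\geq1+c$. This contradicts \eqref{conc} if $L_1$ is large. The claim is proved.

By compactness, for each $T$ the claim remains true when $\psi_*$ is replaced by $(1-\delta)\psi_*$, for some $\delta>0$. Let $u$ be admissible with $\sup u=0$. By \eqref{mass}, its supremum over $\{\phi\geq L_1+1\}$ is at least $-C$. Fix $T$ with $T(e^{-2L_1}-e^{-2L_1-2})>C$. Then $u-w$ attains its maximum over $\{\phi\geq L_1\}$ at an interior point. There $\chi_w\geq\chi_u$, and so $\mathcal F_t[u]\leq\mathcal F_t[w]<(1-\delta)\psi_*$.
\end{proof}

To produce solutions we use a theorem of Guo and Song \cite[Theorem 1.2]{GS}, which rests on the estimates of \cite{Sz}. For our equation it reads as follows. Let $\psi>0$ be smooth on a closed Hermitian manifold, and let
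\[
\varsigma(\psi)=\inf_u\max_M\frac{\chi_u^k\wedge\omega^{n-k}}{\psi\,\chi_u^l\wedge\omega^{n-l}},
\]
where $u$ ranges over smooth admissible functions. If $\chi$ satisfies the strict cone condition for the coefficient $\varsigma(\psi)\psi$, then \eqref{equation} has a smooth solution with this coefficient.

\begin{proof}[Proof of Theorem~\ref{counter} (1) and (2)]
By Lemma~\ref{sub} there is a smooth function $0<\zeta\leq1$, equal to $1$ on a neighborhood $\mathcal N$ of $D$, such that at $t=t_0$
\begin{equation}\label{strict}
\mathcal F_{t_0}[\rho]>\zeta\psi_*\qquad\text{on }M\setminus D .
\end{equation}

Fix $t<t_0$ close to $t_0$, and let $\varsigma_s=\varsigma(\zeta^s\psi_*)$ for $0\leq s\leq1$. This is continuous in $s$. By (A) and \eqref{NM} we have $\mathcal F_t[0]<\psi_*$, so $\varsigma_0<1$. Whenever $\varsigma_s<1$, the strict cone condition holds for the coefficient $\varsigma_s\zeta^s\psi_*$. The equation is then solvable, and Lemma~\ref{super} forces $\varsigma_s<1-\delta$. By continuity $\varsigma_1<1$. We thus obtain a smooth solution $u_t$ of \eqref{equation} with coefficient
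\[
\psi_t=\varsigma_1\zeta\psi_*<\psi_* ,
\]
and the strict cone condition holds for $\psi_t$. Evaluating at a minimum point of $u_t$ shows that $\varsigma_1$ is bounded below independently of $t$. So along some sequence $t_j\to t_0$ the data converge smoothly, and the limit coefficient is positive.

Suppose that $\osc u_{t_j}$ is bounded along a subsequence. Then $\rho-u_{t_j}$ attains its maximum in a fixed compact subset of $M\setminus D$. At the maximum point, $\mathcal F_{t_j}[\rho]\leq\mathcal F_{t_j}[u_{t_j}]\leq\zeta\psi_*$. In the limit this contradicts \eqref{strict}. Hence $\osc u_{t_j}\to\infty$.

This proves (1). For (2), replace $\omega$ by $\psi_t^{1/(k-l)}\omega$ and the coefficient by $1$. This multiplies $P$ and $S$ by a positive function, so it changes neither the solutions nor the cone condition.
\end{proof}

\end{document}
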